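\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\newcommand{\g}{\mathfrak g}
\newcommand{\q}{\mathfrak q}
\newcommand{\M}{\mathcal M}
\newcommand{\bE}{\mathbf E}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}

\title{Curved Analogues of the Conformally Covariant\\ Differential Operators from $S^n$ to $S^{n-1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which conformally covariant differential operators from $S^n$ to $S^{n-1}$, between irreducible tensor or spinor bundles, extend to natural operators along arbitrary hypersurfaces of conformal manifolds. If $n$ is odd, all of them do. If $n$ is even, the exceptions form one explicit series, indexed by the branching rule for finite-dimensional representations. In particular, Juhl's family of order $N$ has a curved analogue for every value of its parameter if and only if $n$ is odd or $N\le n-1$.
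\end{abstract}

\section{Introduction}

Let $n\ge 3$, let $S=S^n$, and let $S'\simeq S^{n-1}$ be an equator. Denote by $G$ and $G'\subset G$ the spin covers of their connected conformal groups. By a \emph{symmetry breaking operator} we mean a differential operator, commuting with $G'$, from the sections of a homogeneous bundle over $S$ to the sections of a homogeneous bundle over $S'$. The basic examples are Juhl's operators $D_N(\lambda)$, which map densities of weight $\lambda$ to densities of weight $\lambda+N$ \cite{J}. Operators on forms, spinors and more general bundles are studied in \cite{FJS,KKP,KOSS,KS2}. J.-L.~Clerc \cite{C} obtained Juhl's operators from products of operators of order two, and suggested that his formulas should extend to Riemannian manifolds.

The pair $(S,S')$ is the flat model of a hypersurface $\Sigma$ in a conformal manifold $M$. The geometric problem is to decide which symmetry breaking operators have a \emph{curved analogue}, that is, are the flat case of a natural conformally covariant operator from $M$ to $\Sigma$. For operators on $M$ alone this is a classical question. The conformal powers $\Delta^k$ of the Laplacian have curved analogues exactly when $n$ is odd or $2k\le n$ \cite{GJMS,Gr,GH}, and other bundles are treated in \cite{ER,ES}.

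For hypersurfaces, most of what is known concerns densities. After the third order operator of Chang and Qing \cite{CQ}, tractor families of all orders were constructed by Branson and Gover \cite{BG} and studied by Juhl \cite{J}. Gover and Peterson \cite{GP} improved these families, reached the critical order $n-1$ at weight $0$, and asked for families with as few exceptional weights as possible. Curved versions of Clerc's products are due to Gover and Waldron \cite{GW} and to Juhl and {\O}rsted \cite{JO1,JO2}. For a general hypersurface they use the singular Yamabe problem, which determines them for $N\le n-1$. These constructions degenerate at certain weights. To our knowledge it was not known whether any of the missing operators really fails to exist, and there was no general existence theorem for other bundles.

Our main result (Theorem~\ref{main}) solves the problem for all irreducible bundles and all weights. If $n$ is odd, every symmetry breaking operator has a curved analogue. If $n$ is even, there is one kind of exception: the source contains a non-trivial finite-dimensional representation $F$ of $G$, and the target has as a quotient an irreducible $G'$-submodule of $F$. The flat operator is then unique up to a scalar and has no curved analogue. For Juhl's operators the exceptions are
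\[
n \text{ even},\qquad \lambda=-w,\quad w\in\{1,2,\dots\},\qquad n-1+w\le N\le n-1+2w .
\]
The first ones occur on four-manifolds, in orders four and five.

The proof has three steps and does not use a classification of the flat operators. First, the geodesics of the ambient metric give equivariant charts on $M$, to infinite order if $n$ is odd and to order $n-2$ if $n$ is even. This is close in spirit to the jet isomorphism theorem of Fefferman and Graham \cite{FG}, and it settles the odd case. Second, for $n$ even, we show that apart from the exceptional operators and the critical operator $D_{n-1}(0)$, every symmetry breaking operator is a sum of products of operators of order at most $n-2$, followed by operators on $S'$. This extends Clerc's factorization to all bundles, and relies on the translation principle, as in \cite{ER,ES}. Third, we linearize a hypothetical curved analogue of an exceptional operator at the flat metric and obtain a contradiction. Here we use the splitting operators of \cite{CSS} and the description of infinitesimal deformations in \cite{Cap}, in a form which is proved below.

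The last section returns to Juhl's operators and finds the optimal polynomial curved families, and with them the smallest exceptional sets in the problem of Gover and Peterson.

\section{Symmetry breaking operators and their curved analogues}

Put $d=n-1$. Let $\bE$ be a real vector space with a scalar product of signature $(n+1,1)$. Fix an isotropic vector $e\ne0$ and a unit vector $e_n\perp e$. Let $G={\rm Spin}_0(\bE)$, let $G'$ be the stabilizer of $e_n$, let $P$ be the stabilizer of the ray $\R_+e$, and put $P'=P\cap G'$. Then $S=G/P$ and $S'=G'/P'$. Gothic letters denote complexified Lie algebras, $\mathfrak n$ is the nilradical of $\mathfrak p$, and primes refer to $G'$. We also write $\bE$ for its complexification. In the non-compact picture $S$ is replaced by $\R^n$ and $S'$ by $\R^d=\{x_n=0\}$.

All $P$-modules and $P'$-modules are complex and finite-dimensional, with semisimple action of the dilations. We write $\Gamma(U)$ for the sections of the bundle associated with $U$. An operator $U_1\to U_2$ means a covariant differential operator $\Gamma(U_1)\to\Gamma(U_2)$. If $F$ is a finite-dimensional $G$-module, then $\Gamma(U\otimes F)=\Gamma(U)\otimes F$, and $D\otimes\id_F$ has the same order as $D$.

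An irreducible $P$-module is given by a representation $\tau$ of ${\rm Spin}(n)$ and a \emph{weight} $\lambda\in\C$. Its sections are $\tau$-valued functions on $\R^n$, on which the dilations act by $f\mapsto c^\lambda f(c\,\cdot)$. For trivial $\tau$ we denote it by $\C_\lambda$. The module $\Lambda^j$ of $j$-forms has weight $j$. The weights of a general module are those of its composition factors. Thus $\bE$ has weights $-1,0,1$, and the submodule $\C e$ has weight $1$.

The symmetry breaking operators $\C_\lambda\to\C'_{\lambda+N}$ are the multiples of Juhl's operator \cite{J,KOSS}
\begin{equation}\label{juhl}
D_N(\lambda)=\res\circ\sum_{j=0}^{[N/2]}\frac{2^{N-2j}}{j!\,(N-2j)!}\prod_{i=\lceil N/2\rceil}^{N-j-1}\Big(\lambda-\frac d2+i\Big)\,\Delta'^{\,j}\,\partial_n^{N-2j},
\end{equation}
where $\res$ is the restriction to $\R^d$ and $\Delta'$ is the Laplacian of $\R^d$. We call the coefficient of $\partial_n^N$ the \emph{normal coefficient}. Clerc's operator
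\[
E_\lambda=(2\lambda-n+2)\,\partial_n+x_n\Delta
\]
is the $e_n$-component of a $G$-covariant operator of order two $\mathbb D_\lambda\colon\C_\lambda\to\C_{\lambda+1}\otimes\bE$, the Thomas operator (see \cite{BEG} and \cite[Section~7]{C}). The normal coefficient of $\res\circ E_{\lambda+N-1}\cdots E_\lambda$ is $\prod_{j=1}^N(2\lambda-n+N+j)$ \cite[Section~6]{C}. Hence
\begin{equation}\label{clerc}
\res\circ E_{\lambda+N-1}\cdots E_\lambda=c_N(\lambda)D_N(\lambda),\qquad
c_N(\lambda)=\gamma_N\prod_{i=[N/2]+1}^{N}\Big(\lambda-\frac n2+i\Big),
\end{equation}
with a constant $\gamma_N\neq0$.

Now let $M$ be an oriented $n$-manifold with a Riemannian conformal structure and a spin structure, and let $\Sigma$ be a cooriented hypersurface. Every $P$-module defines a bundle over $M$, and every $P'$-module a bundle over $\Sigma$ (see Section~\ref{ambient}). Irreducible modules give the usual weighted tensor and spinor bundles. A \emph{natural operator} assigns to all such data a differential operator between the corresponding bundles. It must depend only on the conformal class, and be given in any metric by a universal formula, polynomial in the covariant derivatives of the curvature and of the second fundamental form. It is a \emph{curved analogue} of $D$ if it equals $D$ for $(M,\Sigma)=(S,S')$. Sums and products of operators with curved analogues have curved analogues.

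For irreducible finite-dimensional modules $F$ of $G$ and $F'$ of $G'$, put
\[
V_F=F/\mathfrak nF,\qquad W_{F'}=\Lambda'^{\,d}\otimes (F')^{\mathfrak n'}.
\]
Then $F$ is a submodule of $\Gamma(V_F)$, and integration over $S'$ maps $\Gamma(W_{F'})$ onto $F'$. Call a pair $(V,W)$ \emph{exceptional} if $n$ is even and $(V,W)\simeq(V_F,W_{F'})$, where $F$ is non-trivial and $F'$ occurs in $F$.

Explicitly, let $n=2m$. The pair is exceptional when $V$ has weight $-b_0$ and ${\rm Spin}(n)$-type $(b_1,\dots,b_m)$, $W$ has weight $d+a_0$ and ${\rm Spin}(d)$-type $(a_1,\dots,a_{m-1})$, these numbers are all in $\mathbb Z$ or all in $\mathbb Z+\frac12$, and
\begin{equation}\label{interlace}
b_0\ge a_0\ge b_1\ge a_1\ge\dots\ge a_{m-1}\ge|b_m|,\qquad b_0\neq0 .
\end{equation}

\begin{Theorem}\label{main}
Let $n\ge3$, let $V$ be an irreducible $P$-module and let $W$ be an irreducible $P'$-module.
\begin{enumerate}
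\item[$i)$] If $(V,W)$ is not exceptional, every symmetry breaking operator $V\to W$ has a curved analogue.
\item[$ii)$] If $(V,W)$ is exceptional, the space of symmetry breaking operators $V\to W$ has dimension one, and its non-zero elements have no curved analogue.
\end{enumerate}
\end{Theorem}

Part $i)$ is proved at the end of Section~\ref{dominant}, and part $ii)$ at the end of Section~\ref{obstruction}.

\section{Construction of curved analogues in the ambient space model}\label{ambient}

Let $\mathcal Q\to M$ be the ray bundle of the conformal structure. A metric $g$ in the class gives coordinates $(t,x,\rho)$ on a neighborhood $\widetilde M$ of $\mathcal Q=\{\rho=0\}$ in $\mathcal Q\times\R$, and an ambient metric
\[
\widetilde g=2\rho\,dt^2+2t\,dt\,d\rho+t^2g_\rho,\qquad g_0=g .
\]
We use the following facts from \cite[Chapters~2 and~3]{FG}.
\begin{itemize}
\item The dilations $\delta_c\colon t\mapsto ct$ satisfy $\delta_c^*\widetilde g=c^2\widetilde g$. The field $Z=t\partial_t$ satisfies $\widetilde\nabla Z=\id$ and $\widetilde g(Z,Z)=2\rho t^2$.
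\item The Taylor coefficients of $g_\rho$ are universal polynomials in the curvature of $g$ and its derivatives: all of them if $n$ is odd, and those of order $<n/2$ if $n$ is even.
\item Two ambient metrics of the same conformal class are related by a diffeomorphism which commutes with the dilations and fixes $\mathcal Q$ pointwise, up to an error $O(\rho^\infty)$ if $n$ is odd and $O(\rho^{n/2})$ if $n$ is even.
\item For $M=S$ one may take the flat metric of $\bE$.
\end{itemize}

Let $\mathcal G$ be the set of oriented isometries $u\colon\bE\to T_z\widetilde M$ with $z\in\mathcal Q$ and $u(e)=Z_z$. If $p\in P$ and $pe=ce$, put $u\cdot p=c^{-1}\delta_{c*}\circ u\circ p$. This is the frame bundle of the standard tractor bundle \cite{CG}. The spin structure gives a double cover, which is a principal $P$-bundle and is also denoted by $\mathcal G$. The local maps constructed below lift to it uniquely. Sections of the bundle associated with $U$ are equivariant functions $\mathcal G\to U$. For $M=S$ we have $\mathcal G=G$.

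Fix $u\in\mathcal G$ over $z$. For $y\in\bE$ near $e$, put $\eta(y)=\exp_z u(y-e)$. Let $\Pi(y)\colon\bE\to T_{\eta(y)}\widetilde M$ be the parallel transport of $u$ along the geodesic from $z$ to $\eta(y)$.

\begin{Lemma}\label{homog}
For $y$ near $e$ and $c$ near $1$,
\[
Z_{\eta(y)}=\Pi(y)y,\qquad \eta(cy)=\delta_c\eta(y),\qquad \Pi(cy)=c^{-1}\delta_{c*}\Pi(y).
\]
\end{Lemma}

\begin{proof}
Put $v=y-e$ and $\gamma(s)=\eta(e+sv)$. As $\widetilde\nabla Z=\id$, the field $Z-s\gamma'$ is parallel along $\gamma$. This gives the first formula.

Along $\sigma(s,c)=\delta_c\gamma(s)$ consider the frame $\widehat\Pi=c^{-1}\delta_{c*}\Pi(e+sv)$. It is parallel in $s$ because $\delta_c$ is a homothety, and parallel in $c$ because $\widetilde\nabla Z=\id$. Differentiating $Z=\widehat\Pi\big(c(e+sv)\big)$ shows that the differential of $\sigma$ is $\widehat\Pi$ applied to the differential of $c(e+sv)$. So a path along which $c(e+sv)$ moves affinely is mapped by $\sigma$ to a geodesic, and $\widehat\Pi$ is parallel along it. Apply this to the segment from $e$ to $cy$.
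\end{proof}

By the first formula, $\eta$ maps isotropic vectors into $\mathcal Q$, and
\[
\Psi_u(a)=\Pi(ae)\circ a
\]
belongs to $\mathcal G$ for $a\in G$ near $1$. By the other two, $\Psi_u(ap)=\Psi_u(a)\cdot p$ for $p\in P$ near $1$. Hence $\Psi_u$ extends to a $P$-equivariant map on a neighborhood of $P$ in $G$. If $pe=ce$, the maps attached to $u\cdot p$ are $y\mapsto\delta_c\eta(c^{-1}py)$ and $y\mapsto c^{-1}\delta_{c*}\Pi(c^{-1}py)p$, since $\delta_c$ is a homothety. Therefore
\begin{equation}\label{equiv}
\Psi_{u\cdot p}(a)=\Psi_u(pap^{-1})\cdot p=\Psi_u(pa).
\end{equation}

Let $J^kU$ be the $P$-module of $k$-jets of elements of $\Gamma(U)$ at the base point of $S$. For a section $f$ over $M$, let $j^kf(u)\in J^kU$ be the $k$-jet of $f\circ\Psi_u$. By \eqref{equiv}, $j^kf\colon\mathcal G\to J^kU$ is $P$-equivariant. For the flat metric of $\bE$ we have $\Psi_u(a)=ua$, and $j^kf$ is the usual jet prolongation.

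\begin{Lemma}\label{jets}
The operator $j^k$ is independent of the ambient metric, and is natural, in the following cases: $n$ is odd; $k\le n-2$; $U=\C_\lambda$ and $k\le n-1$.
\end{Lemma}

\begin{proof}
The Taylor coefficients of $\eta$ and $\Pi$ are universal polynomials in those of $\widetilde g$ and its inverse. This settles the odd case.

Let $n$ be even, and compare two ambient metrics which differ by $O(\rho^{n/2})$. Their Christoffel symbols differ by $O(\rho^{n/2-1})$. Let $y$ be isotropic, with $v=y-e$ of size $\varepsilon$. Along the geodesic of the first metric,
\[
\widetilde g(Z,Z)=\langle e+sv,e+sv\rangle=(s^2-s)\langle v,v\rangle,
\]
so that $\rho=O(\varepsilon^2)$. On this geodesic the Christoffel symbols therefore differ by $O(\varepsilon^{n-2})$, while the velocity is $O(\varepsilon)$. By Gronwall's lemma, the two maps $\eta$ differ by $O(\varepsilon^n)$ and the two maps $\Pi$ by $O(\varepsilon^{n-1})$. Thus the $(n-2)$-jet of $\Psi_u$ and the $(n-1)$-jet of $\eta$ on the cone depend only on $g_\rho$ modulo $\rho^{n/2}$. Finally, a section of $\C_\lambda$ is a homogeneous function on $\mathcal Q$, and its pull-back involves only $\eta$.
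\end{proof}

The unit normal and the mean curvature of $\Sigma$ define the conformally invariant normal tractor $\nu$, a unit vector orthogonal to $Z$ \cite{BEG}. The frames with $u(e_n)=\nu$ form a principal $P'$-bundle $\mathcal G'\to\Sigma$, which is $G'$ in the flat case. For $d\ge3$, the bundle $\nu^\perp$ is naturally isometric to the tractor bundle of $\Sigma$, by a map preserving $Z$ \cite{BG}. So $\mathcal G'$ is also the intrinsic frame bundle of $\Sigma$.

\begin{Proposition}\label{lift}
For $U$ and $k$ as in Lemma~\ref{jets}, every symmetry breaking operator $U\to U'$ and every operator $U\to U_1$ on $S$, of order at most $k$, has a curved analogue. If $n$ is even, every covariant operator on $S'$ has a curved analogue.
\end{Proposition}

\begin{proof}
A symmetry breaking operator of order at most $k$ is given by a $P'$-map $\phi\colon J^kU\to U'$. Take $f\mapsto\phi\circ j^kf|_{\mathcal G'}$. Operators on $S$ are treated in the same way. For the last statement, apply the construction to the odd-dimensional manifold $\Sigma$.
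\end{proof}

This proves Theorem~\ref{main} for $n$ odd. \emph{In the next three sections $n=2m$ is even, so that $d\ge3$ is odd.}

\section{Generalized Verma modules and the factorization of symmetry breaking operators}

Call a symmetry breaking operator \emph{factorizable} if it is a finite sum of products
\[
A\circ B\circ C_r\circ\dots\circ C_1,
\]
where the $C_i$ are operators on $S$ of order at most $n-2$, $B$ is a symmetry breaking operator of order at most $n-2$, and $A$ is an operator on $S'$ of any order. The intermediate modules are arbitrary. By Proposition~\ref{lift}, a factorizable operator has a curved analogue. Call a $P$-module $U$ \emph{tame} if every symmetry breaking operator from $U$ to any $P'$-module is factorizable.

\begin{Lemma}\label{formal}
Let $U$ be tame.
\begin{enumerate}
\item[$i)$] For every finite-dimensional $G$-module $F$, the module $U\otimes F$ is tame.
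\item[$ii)$] If $\iota\colon V\to U$ has order at most $n-2$ and has a covariant left inverse $\pi$, then $V$ is tame.
\end{enumerate}
\end{Lemma}

\begin{proof}
An operator $U\otimes F\to U'$ is obtained from an operator $U\to U'\otimes F^*$ by tensoring with $\id_F$ and contracting. This gives $i)$. For $ii)$ write $D=(D\pi)\iota$.
\end{proof}

Let $\M(U)=\mathcal U(\g)\otimes_{\mathcal U(\mathfrak p)}U^*$. This is the space of functionals on $\Gamma(U)$ supported at the origin. It is graded by weight: a derivative of order $k$ of a component of weight $\lambda$ has weight $\lambda+k$. By transposition, symmetry breaking operators $U\to U'$ correspond to $\g'$-maps $\M'(U')\to\M(U)$, and similarly for operators on $S$ or on $S'$ \cite{KP}. Also $\M(U\otimes F)=\M(U)\otimes F^*$.

For irreducible $U$ we call $\M(U)$ a Verma module, and we write $\M'(\mu,\sigma)$ for the Verma module of $\g'$ with weight $\mu$ and ${\rm Spin}(d)$-type $\sigma$. Its infinitesimal character is
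\begin{equation}\label{infchar}
\Big(\frac d2-\mu,\ \sigma_1+\frac d2-1,\ \dots,\ \sigma_{m-1}+\frac12\Big),
\end{equation}
up to permutations and signs. Filtering by the number of normal derivatives gives a filtration of $\M(U)$ by $\g'$-modules. Its factors are the $\M'(\lambda+k,\sigma)$, where $(\lambda,\tau)$ runs over the composition factors of $U$, $k\in\mathbb N=\{0,1,\dots\}$, and $\sigma$ occurs in $\tau$.

A \emph{component} of a module is the summand belonging to one generalized infinitesimal character. Each $\g'$-component of $\M(U)$ lies in the parabolic category $\mathcal O$ of $(\g',\mathfrak p')$ and has a finite Verma flag. For this category we refer to \cite[Chapters~3, 7 and~9]{H}.

\begin{Proposition}\label{scalar}
Let $\lambda\in\mathbb N$ or $\operatorname{Re}\lambda\ge n$. Then Juhl's operators give an isomorphism
\begin{equation}\label{split}
\bigoplus_{N\ge0}\M'(\C'_{\lambda+N})\simeq\M(\C_\lambda).
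\end{equation}
They are factorizable, except possibly for $D_d(0)$. In particular $\C_\lambda$ is tame if $\lambda\neq0$.
\end{Proposition}

\begin{proof}
As $d$ is odd, all normal coefficients in \eqref{juhl} are non-zero. This gives \eqref{split}, by induction on the number of normal derivatives. For $N\le n-2$ the operator $D_N(\lambda)$ is factorizable by definition. For $N\ge n-1$ and $(\lambda,N)\ne(0,d)$ we have $c_N(\lambda)\neq0$. By \eqref{clerc}, $D_N(\lambda)$ is then a product of $N$ Thomas operators, followed by contraction with $e_n^{\otimes N}$ and restriction. Finally, by \eqref{split}, every symmetry breaking operator on $\C_\lambda$ is a finite sum $\sum A_ND_N(\lambda)$.
\end{proof}

\begin{Proposition}\label{forms}
The modules $\Lambda^j$, $1\le j\le n-1$, and the half-spinor modules of weight $m\pm\frac12$ are tame.
\end{Proposition}

\begin{proof}
Let $V$ be one of these modules. Its weight $\lambda$ is at least $1$. We first choose a tame module $U$ and an operator $V\to U$ of order at most $1$ such that $\M(U)\to\M(V)$ is onto.
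\begin{itemize}
\item If $V=\Lambda^j$ with $j\ge2$, then $V$ is a submodule of $U=\C_{j-1}\otimes\Lambda^{j+1}\bE$.
\item If $V$ is a half-spinor module, it is a submodule of $U=\C_{\lambda-1/2}\otimes\mathbb S$ for a half-spin module $\mathbb S$ of $G$.
\item If $V=\Lambda^1$, take $U=\C_1\otimes\bE$. Its submodule $U_1=\C_1\otimes e^\perp$ has factors $\Lambda^1$ and $\C_2$, whose infinitesimal characters differ. So $\M(U_1)=\M(\Lambda^1)\oplus\M(\C_2)$. The first projection gives the operator, which has order at most $1$ by comparison of weights.
\end{itemize}
In each case $U$ is tame by Proposition~\ref{scalar} and Lemma~\ref{formal}. All factors $\M'(\mu,\sigma)$ of $\M(U)$ and $\M(V)$ satisfy $\mu\ge0$ and $\sigma_1\le1$.

Call a factor \emph{high} if $\mu>d$, and \emph{low} otherwise. A factor is high exactly when \eqref{infchar} has an entry of absolute value $>d/2$, and then its infinitesimal character determines $(\mu,\sigma)$. So a component which contains a high factor has all its factors isomorphic. It is a direct sum of Verma modules, generated by its subspace of lowest weight. Hence $\M(U)\to\M(V)$ splits over these components. The operators given by the high Verma summands of $\M(V)$ therefore factor through $V\to U$, and they are factorizable.

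Now consider the low components of $\M(V)$. For spinors, the factors have a fixed $\sigma$ and distinct weights $\mu\ge d/2$, so each component is a single Verma module. For $\Lambda^j$ the factors are
\[
\M'(\mu,\Lambda^i\C^d),\qquad i\in\{j-1,j\},\quad\mu\in j+\mathbb N .
\]
The reflection $x_n\mapsto-x_n$ commutes with $\g'$ and acts on such a factor by the sign $(-1)^{\mu-i}$. Split each component according to this sign. The infinitesimal character of the factor is obtained from the list $\frac12,\frac32,\dots,\frac d2$ by replacing $|\frac d2-i|$ with $|\frac d2-\mu|$.

Suppose that two distinct factors have the same character and the same sign. They cannot have the same $i$: their weights would be $\mu$ and $d-\mu$, and the signs would differ. So they are indexed by $(\mu,j)$ and $(\mu',j-1)$. If $j=m$, then $\mu,\mu'>d/2$, so $\mu=\mu'$ and again the signs differ. If $j\neq m$, the two deleted entries differ, so both characters equal the original list. This forces $\mu'=d-j+1$ and $\mu\in\{j,d-j\}$, and the signs give $\mu=d-j$.

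Thus each piece has one factor, or two factors with consecutive weights $\mu,\mu+1$. In the second case, take the subspace of weight $\mu$ together with a ${\rm Spin}(d)$-stable lift of the generators of weight $\mu+1$. This is a $P'$-submodule. The module induced from it maps onto the piece, and bijectively since the graded dimensions agree. So every low piece has the form $\M'(U')$, with weights of $U'$ at most $d$. The corresponding operator has order at most $d-\lambda\le n-2$.

We have written $\M(V)=\bigoplus_\alpha\M'(U'_\alpha)$, where each inclusion is given by a factorizable operator $B_\alpha$. Every symmetry breaking operator on $V$ is then a finite sum $\sum A_\alpha B_\alpha$.
\end{proof}

The \emph{parameter} of an irreducible $P$-module $V$ of weight $\lambda$ is the highest weight of $\M(V)$ plus the half-sum of positive roots. It has the form
\[
x=(x_0,\dots,x_m),\qquad x_0=m-\lambda,\qquad x_1>\dots>x_{m-1}>|x_m|,
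\]
and we write $V=V(x)$. The module $\C_\lambda$ has parameter $(m-\lambda,m-1,\dots,1,0)$. Two parameters which differ by an integral weight lie in the same \emph{facet} if every root that is integral on them has the same sign ($+$, $0$ or $-$) on both. We use the translation principle in the following form: if $x,x'$ lie in the same facet and $x-x'$ is an extremal weight of an irreducible finite-dimensional module $F^*$, then the component of $\M(V(x'))\otimes F^*$ with infinitesimal character $x$ is $\M(V(x))$. The same holds for $\g'$.

In this situation there are operators
\begin{equation}\label{translation}
\iota\colon V(x)\to V(x')\otimes F,\qquad \pi\colon V(x')\otimes F\to V(x),\qquad \pi\iota=\id .
\end{equation}
Call $x$ and $x'$ \emph{adjacent} if $F$ is a fundamental representation. The weights of a fundamental representation, viewed as a $P$-module, lie in $[-1,1]$. By homogeneity $\iota$ then has order at most $2\le n-2$. So, by Lemma~\ref{formal}, a parameter adjacent to a tame one is tame.

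\begin{Theorem}\label{tame}
Every irreducible $P$-module which is not of the form $V_F$ is tame.
\end{Theorem}

\begin{proof}
Suppose first that $x_0-x_1\notin\mathbb Z$. The only integral roots are those of $\mathfrak{so}(n)$. Subtracting weights $(0,1,\dots,1,0,\dots,0)$ and $(\frac12,\dots,\frac12,\pm\frac12)$, we pass through adjacent parameters to that of some $\C_\lambda$. Subtracting $(1,0,\dots,0)$ repeatedly, we reach $\operatorname{Re}\lambda\ge n$. Proposition~\ref{scalar} applies.

Now let $x$ be integral. The integral points of a facet are the combinations, with positive integer coefficients, of a fixed set of fundamental weights of some chamber. Any two are joined by a chain of adjacent ones, so it suffices to find one tame parameter in each facet.
\begin{itemize}
\item The regular facets are those of $\Lambda^j$, $0\le j\le n$, with $\Lambda^m$ split into its two halves. The facet of $\Lambda^0$ consists of the $V_F$. The others are covered by Proposition~\ref{forms} and, for $\Lambda^n=\C_n$, by Proposition~\ref{scalar}.
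\item If $x_0=\pm x_j$ with $1\le j<m$, or if $x_0=x_m=0$, the facet contains some $\C_\lambda$ with $\lambda\in\{1,\dots,n-1\}$.
\item If $|x_0|=|x_m|>0$, the facet contains one of the points $(\pm\frac12,m-\frac12,\dots,\frac32,\pm\frac12)$. These are the half-spinor modules of Proposition~\ref{forms}.\qedhere
\end{itemize}
\end{proof}

\section{The operators on the bundles $V_F$}\label{dominant}

Let $F$ be an irreducible finite-dimensional $G$-module. The sections of $\C_0\otimes F$ are $F$-valued functions. The operators \eqref{translation} become
\[
\iota\colon V_F\to\C_0\otimes F,\qquad\pi\colon\C_0\otimes F\to V_F .
\]
We normalize them so that $(\pi\varphi)(x)$ is the value at $x$ of the section $\varphi(x)\in F\subset\Gamma(V_F)$. For $f\in F$, the function $\iota f$ is then the constant $f$. Write $\nabla\colon\C_0\otimes F\to\Lambda^1\otimes F$ for the exterior derivative. The cokernel of its transpose is $F^*$.

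\begin{Lemma}\label{iota}
The operator $\iota$ is a product of operators of order at most $2$. Moreover there is an operator $R\colon\Lambda^1\otimes F\to\C_0\otimes F$ such that $\id-\iota\pi=R\nabla$.
\end{Lemma}

\begin{proof}
Write the highest weight of $F$ as a sum of fundamental weights. Composing the corresponding operators \eqref{translation} gives an injective operator $V_F\to\C_0\otimes F_1\otimes\dots\otimes F_r$. It maps the finite-dimensional subspace $F\subset\Gamma(V_F)$ to constant functions, hence onto the Cartan component of $F_1\otimes\dots\otimes F_r$. Projecting on that component gives a non-zero operator $V_F\to\C_0\otimes F$, which must be a multiple of $\iota$.

The module $\M(\C_0)$ is projective, since its highest weight is dominant. The transpose of $\id-\iota\pi$ is the projection on the components of $\M(\C_0)\otimes F^*$ other than that of $F^*$. These are projective and lie in the image of $\M(\Lambda^1)\otimes F^*$, so the projection lifts.
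\end{proof}

Put $\M_i=\M'(\Lambda'^{\,i})$ for $0\le i\le d$. These are all the Verma modules of $\g'$ with the infinitesimal character of the trivial module. The formal Poincar\'e lemma gives an exact sequence
\begin{equation}\label{derham}
0\to\M_d\to\M_{d-1}\to\dots\to\M_0\to\C\to0 .
\end{equation}
The module $\M_d$ is simple, as it has the largest weight. The subspace of weight $d$ in $\M_i$ is $S^{d-i}\C^d\otimes\Lambda^i\C^d$. Since $d$ is odd, it has no ${\rm SO}(d)$-invariant vector for $i\le d-2$, and exactly one, up to a scalar, for $i=d-1$. Hence
\begin{equation}\label{mult}
[\M_i:\M_d]=0\quad(i\le d-2),\qquad[\M_{d-1}:\M_d]=1 .
\end{equation}

\begin{Lemma}\label{proj}
Let $F'$ be an irreducible finite-dimensional $G'$-module. The component of $\M_d\otimes F'^*$ with the infinitesimal character of $F'^*$ is the simple module $\M'(W_{F'})$. All the other components are projective.
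\end{Lemma}

\begin{proof}
The first statement is the translation principle. Let $\chi$ be another infinitesimal character, and let $\Phi Y$ be the $\chi$-component of $Y\otimes F'^*$. The functor $\Phi$ is exact, preserves projectives and Verma flags, and commutes with duality. Also $\Phi\C=0$.

Apply $\Phi$ to \eqref{derham}. The kernel of a surjection between modules with Verma flags has a Verma flag. By induction from the right, $\Phi\M_{d-1}/\Phi\M_d$ has a Verma flag. By \eqref{mult} and BGG reciprocity, the projective cover $\mathcal P$ of $\M_d$ contains $\M_{d-1}$, with quotient $\M_d$. So, for the inclusion $\M_d\subset\M_{d-1}\subset\mathcal P$, the quotient $\Phi\mathcal P/\Phi\M_d$ has a Verma flag.

As $\M_d$ is simple, $\Phi\M_d$ is self-dual and has a dual Verma flag. Since ${\rm Ext}^1$ from a Verma module to a dual Verma module vanishes, $\Phi\M_d$ is a direct summand of $\Phi\mathcal P$.
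\end{proof}

\begin{Proposition}\label{domfact}
Let $W$ be irreducible, and suppose that $W\not\simeq W_{F'}$ for every irreducible $F'\subset F$. Then every symmetry breaking operator $D\colon V_F\to W$ is factorizable.
\end{Proposition}

\begin{proof}
Since $D=(D\pi)\iota$, it suffices by Lemma~\ref{iota} to treat $D\pi$. By \eqref{split},
\[
D\pi=\sum_NA_N\circ\big(D_N(0)\otimes\id_F\big),
\]
and the terms with $N\neq d$ are factorizable. The operator $A_d$ corresponds to a map
\[
\M'(W)\longrightarrow\M_d\otimes F^*=\bigoplus_{F'\subset F}\M_d\otimes F'^* .
\]
By hypothesis there is no non-zero map from $\M'(W)$ to any of the simple modules $\M'(W_{F'})$. By Lemma~\ref{proj}, our map takes its values in a projective summand $Y$ of $\M_d\otimes F^*$.

As $D_d(0)$ annihilates the constants, $Y\subset\M(\C_0)\otimes F^*$ lies in the image of $\M(\Lambda^1)\otimes F^*$. The inclusion of $Y$ therefore lifts to $\M(\Lambda^1)\otimes F^*$. This means that the term $N=d$ equals $B\nabla$ for a symmetry breaking operator $B$ on $\Lambda^1\otimes F$. This module is tame, by Proposition~\ref{forms} and Lemma~\ref{formal}.
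\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, $i)$]
For $n$ odd, use Proposition~\ref{lift}. For $n$ even, Theorem~\ref{tame} and Proposition~\ref{domfact} leave only one non-exceptional pair, namely $(V_F,W_{F'})$ with $F$ trivial. This is the pair $(\C_0,\C'_d)$. Its operator $D_d(0)$ has order $n-1$ and acts on densities, so Proposition~\ref{lift} applies. (This last case was first obtained in \cite{GP}.)
\end{proof}

\section{The obstruction in the non-compact picture}\label{obstruction}

Let $(V_F,W_{F'})$ be exceptional, and let $p\colon F\to F'$ be the $G'$-projection. By Lemma~\ref{proj}, the inclusion $W_{F'}\subset\Lambda'^{\,d}\otimes F'$ has a covariant left inverse $A$, the projection on the component with the infinitesimal character of $F'$. Put
\[
D=A\circ\big(D_d(0)\otimes p\big)\circ\iota\colon\ V_F\to W_{F'} .
\]
For a compactly supported function $\varphi$ on $\R^n$, set
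\[
\ell(\varphi)=\int_{\R^d}\partial_n^d\varphi(x',0)\,dx' .
\]
By \eqref{juhl} this is a non-zero multiple of the integral of the $d$-form $D_d(0)\varphi$, so $\ell$ is $\g'$-invariant. The projection $A$ is given by a central element of $\mathcal U(\g')$ which acts by $1$ on $F'$. It therefore does not change the integral of an $F'$-valued $d$-form. Hence, for compactly supported $f$,
\begin{equation}\label{integral}
\int_{\R^d}Df=c\,\ell(p\,\iota f),\qquad c\neq0 .
\end{equation}

Identify $\g$ with the conformal vector fields on $\R^n$, acting by Lie derivatives, and let $(\cdot|\cdot)$ be the Killing form. The orthogonal complement $\q$ of $\g'$ in $\g$ is the standard representation of $\g'$, and contains $v_0=\partial_n$. Let $\mathcal H$ be the space of compactly supported fields of trace-free symmetric endomorphisms of $\R^n$. For a vector field $X$ with Jacobian matrix $\partial X$, let $KX$ be the trace-free part of $\partial X+{}^t\partial X$. A linear form on $\mathcal H$ is \emph{local} if it is the integral over $\R^d$ of a differential operator, with smooth coefficients, applied to $h\in\mathcal H$.

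\begin{Lemma}\label{nopairing}
A $\g'$-invariant bilinear form $\beta$ on $\mathcal H\times\q$ which is local in the first variable is zero.
\end{Lemma}

\begin{proof}
Since $v_0$ generates $\q$, it suffices to show that $\beta(\cdot,v_0)=0$. Integrating by parts, write this form in terms of the normal derivatives $\partial_n^kh(x',0)$. Invariance under the translations of $\R^d$ makes the coefficients constant. Invariance under rotations leaves only the entry $h_{nn}$, and invariance under dilations forces $k=n$. So
\[
\beta(h,v_0)=\alpha\int_{\R^d}\partial_n^nh_{nn}(x',0)\,dx',\qquad\alpha\in\C .
\]

Choose $b\in\C^d\setminus\{0\}$ with $b\cdot b=0$, and let $Y=2(b\cdot x)x-|x|^2b\in\g'$. Then $(\operatorname{ad}Y)^2v_0=0$, so $\beta(L_Y^2h,v_0)=0$. Viewing $h$ as a bilinear form,
\[
L_Yh=Y\cdot\partial h+h(\Omega\,\cdot,\cdot)+h(\cdot,\Omega\,\cdot),\qquad\Omega\xi=2(b\cdot\xi)x-2(x\cdot\xi)b .
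\]
In particular $\Omega\partial_n=-2x_nb$. Take $h$ with $h(\partial_n,\cdot)=0$. Then
\[
(L_Yh)_{nn}=0,\qquad(L_Yh)(b,\partial_n)=-2x_nh(b,b),\qquad(L_Y^2h)_{nn}=8x_n^2h(b,b).
\]
Hence $\alpha\int\partial_n^{n-2}h(b,b)\,dx'=0$ for all such $h$, and $\alpha=0$.
\end{proof}

Let $\kappa\colon\q\to\Hom(F',F)$ be a $\g'$-map. If $\Theta\colon\mathcal H\times F\to F'$ is bilinear, $\g'$-equivariant and local in the first variable, the lemma gives
\begin{equation}\label{trace}
\tr_{F'}\Theta\big(h,\kappa(v_0)\,\cdot\,\big)=0 .
\end{equation}

A vector field $X$ acts on $\Gamma(V_F)$ by the usual formula for conformal fields, in which $\partial X$ is replaced by its component $\partial X-\frac12KX$ in $\mathfrak{co}(n)$. Denote this operator by $L_X$. For compactly supported $X$, define
\[
\psi_{F,\kappa}(X)=\tr_{F'}\Big(f'\mapsto\ell\big(p\,\iota L_X(\kappa(v_0)f')\big)\Big).
\]

\begin{Lemma}\label{necessary}
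If $D$ has a curved analogue, then $\psi_{F,\kappa}(X)=0$ for every $\kappa$ and every compactly supported real vector field $X$ tangent to $\R^d$.
\end{Lemma}

\begin{proof}
Let $\mathcal D^g$ be the curved analogue for a metric $g$ on $\R^n$ and $\Sigma=\R^d$. For real $h\in\mathcal H$, let $g_t$ be the metric with matrix $\exp(th)$. Identify the bundles $V_F$ for $g_t$ and $g_0$ by means of the isometry $\exp(-th/2)$.

For $f\in F$ the function $\iota f$ is constant, so $Df=0$. The derivative of $\mathcal D^{g_t}f$ at $t=0$ is thus a well-defined, compactly supported section of $W_{F'}$. It is given by a linear differential operator in $h$. Put
\[
\Theta(h,f)=\int_{\R^d}\frac{d}{dt}\Big|_{t=0}\mathcal D^{g_t}f\ \in F',
\]
and extend linearly to complex $h$. The whole construction commutes with the local conformal transformations in $G'$. So $\Theta$ is local and $\g'$-equivariant.

Let $\phi_t$ be the flow of $X$. It preserves $\Sigma$, so naturality gives
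\[
\mathcal D^{\phi_t^*g_0}(\phi_t^*f)=\phi_t^*(Df)=0 .
\]
To first order in $t$, the metric $\phi_t^*g_0$ is conformal to $\exp(tKX)$. The map $\phi_{t*}\circ\exp(-tKX/2)$ equals $1+t(\partial X-\frac12KX)$ to first order, so $\phi_t^*f$ is identified with $f+tL_Xf+O(t^2)$. Differentiating, integrating and using \eqref{integral}, we obtain
\[
\Theta(KX,f)+c\,\ell(p\,\iota L_Xf)=0 .
\]
Now apply \eqref{trace}.
\end{proof}

The sections of $V_\g$ are the vector fields. Let $s_X=\iota X$ be the $\g$-valued function attached to $X$ by the operator $\iota$ of the adjoint representation. It does not depend on $F$.

\begin{Lemma}\label{universal}
There is a constant $c(F,\kappa)$ such that
\[
\psi_{F,\kappa}(X)=c(F,\kappa)\,\ell\big((s_X|v_0)\big)
\]
for all compactly supported $X$. For each exceptional pair, $c(F,\kappa)\neq0$ for some $\kappa$.
\end{Lemma}

\begin{proof}
Fix $x\in\R^n$. The conformal field $s_X(x)$ has the same value at $x$ as $X$, because $\pi\iota=\id$. Its Jacobian matrix at $x$ is, by homogeneity, an ${\rm SO}(n)$-equivariant linear function of $\partial X(x)$, with values in $\mathfrak{co}(n)$. This function is the identity on $\mathfrak{co}(n)$, since $s_X$ is constant when $X\in\g$. It vanishes on trace-free symmetric matrices by Schur's lemma. Therefore
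\[
L_Xf=\pi(s_Xf),\qquad f\in F .
\]

By the translation principle, the component of $\Lambda^1\otimes\g$ with the infinitesimal character of $\g$ is the bundle of trace-free symmetric endomorphisms. The operator $X\mapsto\nabla s_X$ takes its values in this component. Viewed as an operator to that bundle, it has order one, so it is a multiple of $K$. Thus $\nabla s_X=a(KX)$ for a covariant operator $a$. Lemma~\ref{iota} now gives
\[
\ell(p\,\iota L_Xf)=\ell(p\,s_Xf)-\ell\big(pR(a(KX)f)\big).
\]
The last term has the form $\Theta(KX,f)$ with $\Theta$ local and equivariant. By \eqref{trace},
\[
\psi_{F,\kappa}(X)=\ell\big(\tr_{F'}(p\,s_X\,\kappa(v_0))\big).
\]
The bilinear form $(Y,v)\mapsto\tr_{F'}(p\,Y\kappa(v))$ on $\g\times\q$ is $\g'$-invariant. As $\g'$ and $\q$ are irreducible and not isomorphic, it equals $c(F,\kappa)(Y|v)$ for some constant.

It remains to show that the $\g'$-map $v\mapsto p\circ v$, from $\q$ to $\Hom(F,F')$, is non-zero. Complete reducibility then gives a suitable $\kappa$. If this map were zero, then $\q F\subset\ker p$, and $\ker p$ would be a proper $\g$-submodule of $F$. So $\ker p=0$ and $\q F=0$. As $\g$ is simple, $F$ would be trivial.
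\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, $ii)$]
First take $F=\bE$ and $F'=\C e_n$, so that $V_F=\C_{-1}$. The operator $\iota$ is proportional to $\mathbb D_{-1}$, and $p\,\iota$ is a non-zero multiple of $E_{-1}=-n\partial_n+x_n\Delta$. For compactly supported $f$,
\[
\ell(E_{-1}f)=(-n+d)\int_{\R^d}\partial_n^nf\,dx'=-\int_{\R^d}\partial_n^nf\,dx' .
\]
Let $\kappa$ be an isomorphism of $\q$ onto $e_n^\perp$. Then $\kappa(v_0)$ is a non-zero constant section of $\C_{-1}$, and $L_X1=-\frac1n\operatorname{div}X$. So $\psi_{\bE,\kappa}(X)$ is a non-zero multiple of
\[
\int_{\R^d}\partial_n^{n+1}X_n(x',0)\,dx' .
\]
Choose $X=x_n^{n+1}\zeta\,\partial_n$, where $\zeta$ is real, has compact support, and $\int\zeta(x',0)\,dx'\neq0$. This field is tangent to $\R^d$, and $\psi_{\bE,\kappa}(X)\ne0$. By Lemma~\ref{universal}, $\ell((s_X|v_0))\neq0$.

For an arbitrary exceptional pair, the same lemma now gives a $\kappa$ with $\psi_{F,\kappa}(X)\neq0$. By Lemma~\ref{necessary}, $D$ has no curved analogue. In particular $D\neq0$.

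It remains to bound the dimension. The infinitesimal character of $\M'(W_{F'})$ has largest entry $a_0+d/2$. A factor $\M'(\mu,\sigma)$ of $\M(V_F)$ satisfies $\sigma_1\le b_1\le a_0$, by \eqref{interlace}. So, by \eqref{infchar}, it has this character only if $\mu\in\{-a_0,\,d+a_0\}$ and $\sigma=(a_1,\dots,a_{m-1})$. These two factors occur once each, and they are the translates of $\M_0$ and $\M_d$. By \eqref{mult} and translation, there is no non-zero map from $\M'(W_{F'})$ to the first. Hence $\dim\Hom_{\g'}(\M'(W_{F'}),\M(V_F))\le1$.
\end{proof}

\section{The curved families $D_N(\lambda)$}

Let $n\ge3$ be arbitrary again. Put $q_N=1$ if $n$ is odd. If $n$ is even, put
\[
q_N(\lambda)=\prod_w(\lambda+w),
\]
where $w$ runs over the integers $w\ge1$ such that $n-1+w\le N\le n-1+2w$. Thus $q_N=1$ exactly when $n$ is odd or $N\le n-1$.

\begin{Theorem}\label{families}\quad
\begin{enumerate}
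\item[$i)$] The operator $D_N(\lambda)$ has a curved analogue if and only if $q_N(\lambda)\neq0$.
\item[$ii)$] For a polynomial $q$, the family $q(\lambda)D_N(\lambda)$ has a curved analogue depending polynomially on $\lambda$ if and only if $q_N$ divides $q$.
\item[$iii)$] There is a natural operator $\C_\lambda\to\C'_{\lambda+N}$ of transverse order $N$ along every hypersurface if and only if
\[
q_N(\lambda)\prod_{i=\lceil N/2\rceil}^{N-1}\Big(\lambda-\frac{n-1}2+i\Big)\neq0 .
\]
The polynomial family given by $ii)$ for $q=q_N$ has transverse order $N$ at all these weights.
\end{enumerate}
\end{Theorem}

\begin{proof}
For densities, \eqref{interlace} says that $\lambda=-w$ and $\lambda+N=d+a_0$, with integers $w\ge1$ and $0\le a_0\le w$. So $i)$ is a special case of Theorem~\ref{main}. The necessity in $ii)$ follows, because the roots of $q_N$ are simple.

For the sufficiency, note that $\Psi_u$ does not depend on $\lambda$. When sections are written in terms of a metric, the weight enters $j^k$ only through the Taylor coefficients of $t^{-\lambda}$ along $\Psi_u$, and these are polynomial in $\lambda$. So Proposition~\ref{lift} lifts polynomial families to polynomial families. This settles the cases $n$ odd and $N\le n-1$.

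Let $n=2m$ and $N\ge n$, and put $r=N-n+2$. The family
\[
D_{n-2}(\lambda+r)\circ E_{\lambda+r-1}\cdots E_\lambda
\]
is the product of $r$ Thomas operators and of the operator $D_{n-2}(\lambda+r)\otimes\langle e_n^{\otimes r},\cdot\rangle$. All these factors have order at most $n-2$, so the family has a polynomial curved analogue. By \eqref{clerc} it equals
\[
\frac{c_N(\lambda)}{c_{n-2}(\lambda+r)}\,D_N(\lambda)
=\frac{\gamma_N}{\gamma_{n-2}}\prod_{i=[N/2]+1}^{N-m+1}(\lambda-m+i)\,D_N(\lambda)
=\frac{\gamma_N}{\gamma_{n-2}}\,q_N(\lambda)D_N(\lambda).
\]

For $iii)$, a natural operator $\C_\lambda\to\C'_{\lambda+N}$ reduces on $(S,S')$ to a multiple of $D_N(\lambda)$. By homogeneity under constant rescalings of the metric, its terms involving the curvature or the second fundamental form have order less than $N$. So it has transverse order $N$ exactly when this multiple and the normal coefficient in \eqref{juhl} are both non-zero. Now use $i)$ and $ii)$.
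\end{proof}

\end{document}
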